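\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\rk}{\operatorname{\mathsf{rk}}}
\newcommand{\Sp}{\operatorname{\mathsf{Sp}}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Tot}{\operatorname{Tot}}
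\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hocolim}{\operatorname{hocolim}}

\title{A short proof of Kaledin's theorem\\ on localized $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

A spectrum carries more information than a chain complex, but the
difference can vanish once some primes are inverted. This happens to
algebraic $K$-theory in characteristic $p$. Quillen \cite{Q} showed
that the higher $K$-groups of a finite field $k$ of characteristic $p$
have finite order prime to $p$. The spectrum $\K(k)$ acts on the
$K$-theory spectrum $\K(\C)$ of a $k$-linear category $\C$, so the
localization of $\K(\C)$ at $p$ must come from a complex of
$\Z_{(p)}$-modules. This reasoning does not exhibit the complex.

An explicit one was found by Kaledin \cite{K}. He starts with a
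localization $R$ of $\Z$ and a commutative ring $k$ such that
$K_\bullet(k) \otimes R$ is $R$ placed in degree $0$. To a $k$-linear
Waldhausen category $\C$ he attaches a small category $\kk$ and a
contravariant functor $T$ from $\kk$ to free $R$-modules. His main
result, \cite[Theorem 3.4]{K}, says that the homology of $\kk^o$ with
coefficients in $T$ computes the localization of $\K(\C)$.

The proof in \cite{K} compares the homology of the two spectra. It
uses Pirashvili's expression for the homology of a spectrum as a
$\operatorname{Tor}$-group over finite pointed sets, and his vanishing
lemma for tensor products. It also uses derived categories of
representations of $2$-categories, Kan extensions between them, and an
equivalence between two categories of additive objects, proved by
induction along a $t$-structure. We know of no other proof in the
literature.

In this note we give a proof that needs none of these tools. We show
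that for {\em any} commutative ring $k$, before any localization,
$\Sigma\K(\C)$ is a homotopy colimit over $\kk^o$ of finite powers of
$\K(k)$. This comes down to writing one functor and two natural
transformations. The theorem follows on replacing each copy of $\K(k)$
with $R$. Apart from basic properties of Segal's machine and of
pseudofunctors, we quote two general facts: Thomason's description of
homotopy colimits of categories, and the spectral sequence of a
simplicial spectrum.

The ingredients are old. Reduction to representable functors appears,
for ordinary modules, in \cite[Section 1 and Lemma 4.5]{K}, a paper
that in turn follows Jibladze and Pirashvili \cite{JP}. What we change
is the place where it is applied: to the $S$-construction itself,
before taking chains. Passing a homotopy colimit through an infinite
loop space machine is an idea of Thomason \cite{T2}, and
$\Gamma$-spaces made of free objects of an algebraic theory were
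studied by Schwede \cite{Sch}. Our Lemma~\ref{ev.le} is a form of the
Yoneda lemma, proved by the familiar trick of adding a last vertex to
a simplex. One could also approach the theorem through modules over
semiring spaces and higher Lawvere theories, for which see
\cite[5.5.8]{L}, \cite{GGN} and \cite{B}. We need no such theory, and
as in \cite{K}, ring spectra and module spectra play no role.

Section~\ref{heu.sec} explains the idea informally.
Section~\ref{pre.sec} fixes notation and states the facts we quote.
Section~\ref{sta.sec} recalls Kaledin's complex and states his
theorem, and Section~\ref{proof.sec} proves it.

\section{Heuristics.}\label{heu.sec}

A functor $F$ from a small category $M$ to sets is the colimit of the
representable functors $M(I,-)$, one for each pair $\langle I,x
\rangle$ with $x \in F(I)$. One expects the same, up to homotopy, when
$M$ is a $2$-category and $F$ takes values in spaces.

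Take for $M$ the $2$-category of matrices of projective $k$-modules,
and let $F$ send a finite set $I$ to the $S$-construction of
$\C^I$. Kaledin's category $\kk$ is a model for the category of pairs
$\langle I,x \rangle$. Now restrict all functors to finite pointed
sets and apply Segal's machine, which commutes with homotopy
colimits. The functor $F$ yields $\Sigma\K(\C)$. A matrix is a list of
its rows, so $M(I,-)$ yields $\K(k)^I$. We arrive at
$$
\Sigma\K(\C) \simeq \hocolim_{\langle I,x \rangle}\K(k)^I
\longrightarrow \hocolim_{\langle I,x \rangle}H(R^I),
$$
where the arrow is induced by the rank. Its target is the
Eilenberg--Mac Lane spectrum of Kaledin's complex, and after
localization the arrow is an equivalence term by term. The rest of the
paper makes this precise.

\section{Preliminaries.}\label{pre.sec}

Spaces are simplicial sets, and spectra are those of \cite{BF}. We
write $N\B$ for the nerve of a small category $\B$ and $\B^o$ for the
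opposite category. The spaces $N\B$ and $N\B^o$ have naturally
homeomorphic realizations, so they are naturally weakly equivalent. We
let $[n] = \{0 < \dots < n\}$. Essentially small categories are
tacitly replaced with small ones.

Throughout, $k$ is a commutative ring and $R \subset \mathbb{Q}$ is a
localization of $\Z$. An {\em $R$-equivalence} is a map of spectra
that is bijective on $\pi_\bullet(-) \otimes R$.

\subsection{Homotopy colimits.}

The homotopy colimit \cite{BK} of a functor $X$ from $\B$ to spaces is
the diagonal of the simplicial space
\begin{equation}\label{bar.eq}
[m] \mapsto \coprod_{b_0 \to \dots \to b_m} X(b_0).
\end{equation}
For a functor to spectra, one uses wedges in this formula. For a
functor $A$ to $R$-modules, one uses direct sums and obtains a
simplicial $R$-module $C_\bullet(\B,A)$. Its chain complex is the bar
complex for the derived tensor product of $A$ with the constant
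functor $R$, and its homology is $H_\bullet(\B,A)$.

For a simplicial object $Y_\bullet$ in connective spectra, the
skeleton filtration gives a natural first-quadrant spectral sequence
\begin{equation}\label{ss.eq}
E^2_{a,b} = H_a(\pi_bY_\bullet) \Rightarrow \pi_{a+b}(\diag Y_\bullet),
\end{equation}
see e.g.\ \cite[Theorem X.2.9]{EKMM}. Since $R$ is flat over $\Z$, a
map that is an $R$-equivalence in every simplicial degree therefore
induces an $R$-equivalence of diagonals.

\subsection{Pseudofunctors.}\label{ps.subs}

For a pseudofunctor $F:\B \to \Cat$, we write $g_*$ for $F(g)$. The
Grothendieck construction $\Tot(F)$ has objects $\langle b,x \rangle$
with $x \in F(b)$. A morphism $\langle b,x \rangle \to \langle b',x'
\rangle$ consists of maps $g:b \to b'$ and $\xi:g_*x \to x'$. If $F$
is a strict functor, Thomason's theorem \cite[Theorem 1.2]{T1} gives a
weak equivalence
\begin{equation}\label{tho.eq}
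\hocolim_\B NF \to N\Tot(F),
\end{equation}
natural in $F$.

We make pseudofunctors strict in the standard way \cite[I.2.4]{G}. Let
$F^\sharp(b)$ be the category of pseudonatural transformations
$\B(b,-) \to F$. Then $F^\sharp$ is a strict functor, and evaluation
at $\id_b$ is a pseudonatural equivalence $F^\sharp \to F$. (This is
the construction $\operatorname{Gr}$ of \cite{K}.) A pseudonatural
transformation $F \to F'$ induces a strictly natural one $F^\sharp \to
F'^\sharp$ by composition. If $G$ is a strict functor, a pseudonatural
transformation $G \to F$ has a strictly natural {\em lift} $G \to
F^\sharp$, which sends $y \in G(b)$ to the composition $\B(b,-)
\xrightarrow{y} G \to F$. Isomorphisms between pseudonatural
transformations lift in the same way.

\subsection{$\Gamma$-spaces.}\label{ga.subs}

Let $\Gamma_+$ be the category of finite sets and partially defined
maps. Adding a base point identifies it with the category of finite
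pointed sets. A {\em $\Gamma$-space} is any functor $X$ from
$\Gamma_+$ to spaces. Since $\emptyset$ is a zero object,
$X(\emptyset)$ is a natural retract of $X(J)$, and we set
$\overline{X}(J) = X(J)/X(\emptyset)$. The spectrum $\Sp(X)$ has terms
$$
\Sp(X)_n = \diag \overline{X}(S^n),
$$
where $S^n$ is the $n$-th smash power of the simplicial circle.

We use two standard facts, see \cite{S} and \cite[Section 4]{BF}.
Firstly, if $X$ is special, meaning that the maps $X(J) \to X(\pt)^J$
are weak equivalences, then $\Sp(X)$ is Segal's connective spectrum,
and $\pi_0\Sp(X)$ is naturally the group completion of the monoid
$\pi_0X(\pt)$. Secondly, a simplicial abelian group $A$ defines a
$\Gamma$-space $J \mapsto A^J$, with maps acting by summation over
fibers. Its spectrum $H(A)$ is the Eilenberg--Mac Lane spectrum of the
chain complex of $A$, and $\pi_\bullet H(A) = \pi_\bullet A$.

\begin{lemma}\label{sp.le}
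\begin{enumerate}
\item The functor $\Sp$ sends pointwise weak equivalences to levelwise
  weak equivalences.
\item It commutes with homotopy colimits, formed pointwise in
  $\Gamma$-spaces.
\item If $X(\emptyset)$ is contractible and $I$ is a finite set, then
  $\Sp(X^I) \to \Sp(X)^I$ is a levelwise weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Quotients by subspaces and diagonals preserve weak equivalences, which
gives (i). For (ii), take a diagram $b \mapsto X_b$ of
$\Gamma$-spaces. In both $\Sp(\hocolim X_b)$ and $\hocolim\Sp(X_b)$,
the set of $m$-simplices of the $n$-th term is
$$
\bigvee_{b_0 \to \dots \to b_m}\overline{X}_{b_0}(S^n_m)_m,
$$
with the same structure maps. In (iii), $X \to \overline{X}$ is a
pointwise weak equivalence. By (i) we may thus assume that
$X(\emptyset)$ is a point, and then the map is an isomorphism.
\end{proof}

\subsection{Matrices.}

The weak $2$-category $\Mat = \Mat(k)$ has finite sets as objects, and
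$\Mat(I,J)$ is the groupoid of $(I \times J)$-matrices of finitely
generated projective $k$-modules. Composition is given by $(h \circ
f)_{il} = \bigoplus_j f_{ij} \otimes_k h_{jl}$. As the coherence
theorem allows, we omit from notation the associativity and unit
constraints of $\Mat$ and of pseudofunctors defined on it. There is a
pseudofunctor $\iota:\Gamma_+ \to \Mat$ that is the identity on
objects and sends a partial map to the matrix with entries $k$ on its
graph and $0$ elsewhere.

Let $\N$ be the nerve of $\Mat$ in the sense of \cite{K}. It is an
ordinary category whose objects are strings
$$
\sigma = (I_0 \to \dots \to I_n), \qquad n \geq 0,
$$
of composable matrices. Write $\sigma_{a,b}:I_a \to I_b$ for the
composite matrix. A morphism $g:\sigma \to \sigma'$ consists of an
order-preserving map $u:[n] \to [n']$ with $I_a = I'_{u(a)}$ for all
$a$, and isomorphisms
$$
\theta_a:\sigma_{a-1,a} \cong \sigma'_{u(a-1),u(a)}, \qquad 1 \leq a \leq n.
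$$
Taking the last vertex defines a pseudofunctor
$$
q:\N \to \Mat, \qquad q(\sigma) = I_n, \qquad q(g) = \sigma'_{u(n),n'}.
$$
For a second morphism $g' = \langle u',\theta' \rangle:\sigma' \to
\sigma''$, the constraint
\begin{equation}\label{kappa.eq}
\kappa(g',g):q(g') \circ q(g) \cong q(g'g)
\end{equation}
is induced by the isomorphisms $\theta'_a$ with $u(n) < a \leq n'$.
This constraint we will keep track of.

\section{Statements.}\label{sta.sec}

\subsection{$K$-theory spectra.}

A pseudofunctor $F:\Mat \to \Cat$ gives a $\Gamma$-space and a small
category,
$$
X_F = N\big((F \circ \iota)^\sharp\big), \qquad \kk(F) = \Tot(F \circ q).
$$
Two examples recover the $K$-theory spectra as defined in
\cite[Subsection 3.1]{K}.

The first is $V = \Mat(\pt,-)$. The $\Gamma$-space $X_V$ is the special
$\Gamma$-space of the groupoid of finitely generated projective
$k$-modules under direct sum, and $\K(k) = \Sp(X_V)$.

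For the second, let $\C$ be a small additive $k$-linear Waldhausen
category. As in \cite{K}, it is understood that finitely generated
projective $k$-modules act on $\C$ by tensor product, through exact
functors. (This is needed to define the complex below, and is
automatic if $k$ is a field.) A matrix $f:I \to J$ then gives an exact
functor
$$
\C^I \to \C^J, \qquad (c_i)_i \mapsto
\Big(\bigoplus_i c_i \otimes f_{ij}\Big)_j.
$$
Let $S\C$ be Waldhausen's construction \cite{W}, viewed as a category
fibered over $\Delta$. Its fiber over $[n]$ is opposite to the
category of chains of cofibrations $0 \to c_1 \to \dots \to c_n$ and
their weak equivalences. We obtain a pseudofunctor
$$
F_\C:\Mat \to \Cat, \qquad
F_\C(I) = S(\C^I) = S\C \times_\Delta \dots \times_\Delta S\C.
$$
The $\Gamma$-space $X_{F_\C}$ is special, its value at $\pt$ is
equivalent to the connected space $NS\C$, and
\begin{equation}\label{kc.eq}
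\K(\C) = \Sigma^{-1}\Sp(X_{F_\C}).
\end{equation}
The category $\kk(F_\C)$ is the category $\kk(\C,k)$ of \cite{K}. An
exact $k$-linear functor $\C \to \C'$ induces a pseudonatural
transformation $F_\C \to F_{\C'}$.

\subsection{The complex and the theorem.}

The ring $k$ is called {\em $R$-adapted} if there is a ring
isomorphism $K_0(k) \otimes R \cong R$, and $K_i(k) \otimes R = 0$ for
all $i \geq 1$. The class of a projective module in $K_0(k) \otimes R$
is then an element of $R$, its {\em rank}. Taking ranks entrywise
turns $f \in \Mat(I,J)$ into a matrix $\rk f \in R^{I \times J}$,
compatibly with products. Let $T(I) = \Hom_R(R^I,R)$ be the module of
columns indexed by $I$, and let $f$ act by $\rk f:T(J) \to T(I)$.
Composing with $q$ gives a functor from $\N^o$ to $R$-modules. We
denote it by $T$ as well.

Here and below, a functor on $\N^o$ and its pullback to $\kk(F)^o$ get
the same name. Kaledin's complex is
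$$
K^R_\bullet(\C,k) = R \otimes^{\mathsf{L}}_{\kk(F_\C)} T
= C_\bullet(\kk(F_\C)^o,T).
$$

\begin{theorem}[Kaledin]\label{main}
Let $k$ be an $R$-adapted commutative ring, and let $\C$ be a small
additive $k$-linear Waldhausen category. There is a map
$$
\nu:\K(\C) \to \Sigma^{-1}H(K^R_\bullet(\C,k))
$$
in the stable homotopy category, natural with respect to exact
$k$-linear functors, that is an $R$-equivalence and is bijective on
homology with coefficients in $R$.
\end{theorem}

\begin{remark}
The arXiv version of \cite{K} prints the theorem without
$\Sigma^{-1}$. This is only a slip of indexing: the map constructed
there has source $\Sp(X_{F_\C}) = \Sigma\K(\C)$, so the statement
proved there is the one above. The shift cannot be omitted. Indeed,
$\K(\C)$ is connective, so Theorem~\ref{main} shows that
$K^R_\bullet(\C,k)$ has no homology in degree $0$, whereas $K_0(\C)
\otimes R$ need not vanish.
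\end{remark}

\section{Proofs.}\label{proof.sec}

Nothing about the $S$-construction will be used. We fix an arbitrary
pseudofunctor $F:\Mat \to \Cat$, and write $\kk = \kk(F)$.

\subsection{Evaluation.}

For a finite set $J$, let $\kk/J$ be the category of triples $\langle
\sigma,x,f \rangle$, with $\langle \sigma,x \rangle \in \kk$ and
$f:q(\sigma) \to J$ a matrix. A morphism $\langle \sigma,x,f \rangle
\to \langle \sigma',x',f' \rangle$ is a triple $\mu = \langle
g,\xi,\alpha \rangle$,
$$
g:\sigma \to \sigma', \qquad \xi:q(g)_*x \to x', \qquad
\alpha:f \cong f' \circ q(g).
$$
With $\kappa = \kappa(g',g)$ as in \eqref{kappa.eq}, composition is
given by
\begin{equation}\label{comp.eq}
\mu' \circ \mu = \langle\, g'g,\ \ \xi' \circ q(g')_*(\xi) \circ
\kappa^{-1},\ \ \kappa \circ \alpha' \circ \alpha \,\rangle,
\end{equation}
where an isomorphism of matrices and the maps it induces are denoted
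by the same letter. Applying $f$ to $x$ defines a functor
$$
\ev:\kk/J \to F(J), \qquad \ev\langle \sigma,x,f \rangle = f_*x,
\qquad \ev(\mu) = f'_*(\xi) \circ \alpha.
$$
A matrix $h:J \to J'$ acts on triples by $f \mapsto h \circ f$, and
the constraints $(h \circ f)_* \cong h_*f_*$ of $F$ make $\ev$
pseudonatural in $J$.

\begin{lemma}\label{ev.le}
The functor $\ev$ induces a weak equivalence of nerves.
\end{lemma}

\begin{proof}
Define $s:F(J) \to \kk/J$ by $s(y) = \langle (J),y,\id_J \rangle$,
where $(J)$ is the string of length $0$. Then $\ev \circ s \cong \id$.
Natural transformations induce homotopies, so it suffices to construct
an endofunctor $L$ of $\kk/J$ and natural transformations
$$
\id \xrightarrow{\ \eta\ } L \xleftarrow{\ \zeta\ } s \circ \ev.
$$
Let $\sigma f$ be the string $\sigma$ with the arrow $f$ added at the
end. Given a morphism $\mu = \langle g,\xi,\alpha \rangle$, extend $g$
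to $g^+:\sigma f \to \sigma'f'$ by sending the new vertex to the new
vertex and taking $\theta_{n+1} = \alpha$. By \eqref{comp.eq}, this
respects composition. Moreover, $q(g^+) = \id_J$, and $\kappa$ is the
identity on pairs of such morphisms. Thus we have a functor
$$
L\langle \sigma,x,f \rangle = \langle \sigma f,\, f_*x,\, \id_J \rangle,
\qquad L(\mu) = \langle g^+,\, \ev(\mu),\, \id \rangle.
$$
Let $d:\sigma \to \sigma f$ and $e:(J) \to \sigma f$ be the inclusions
of the initial segment and of the last vertex. We have $q(d) = f$ and
$q(e) = \id_J$, so we may set
$$
\eta = \langle d,\id,\id \rangle, \qquad \zeta = \langle e,\id,\id \rangle.
$$
To check naturality with respect to $\mu$, mark by primes the maps
attached to its target. We have $g^+d = d'g$ and $g^+e = e'$. The
constraint $\kappa(g^+,d)$ equals $\alpha$, while $\kappa(d',g)$ and
$\kappa(g^+,e)$ are identities. Therefore \eqref{comp.eq} gives
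\begin{align*}
L(\mu) \circ \eta &= \langle d'g,\, f'_*(\xi),\, \alpha \rangle
= \eta' \circ \mu,\\
L(\mu) \circ \zeta &= \langle e',\, \ev(\mu),\, \id \rangle
= \zeta' \circ s(\ev(\mu)). \qedhere
\end{align*}
\end{proof}

\subsection{Proof of the theorem.}

Consider the pseudofunctor
$$
P:\N^o \times \Gamma_+ \to \Cat, \qquad
P(\sigma,J) = \Mat(q(\sigma),\iota(J)),
$$
and define a strict functor $Y$ from $\N^o$ to spectra by $Y(\sigma) =
\Sp(NP^\sharp(\sigma,-))$. Neither of them depends on $F$.

\medskip

{\em Step 1: the decomposition.} Let $G(J)$ be the opposite of the
Grothendieck construction of $P^\sharp(-,J):\kk^o \to \Cat$. This is a
strict functor of $J \in \Gamma_+$. The same construction with $P$ in
place of $P^\sharp$ gives $\kk/J$, once every $\alpha$ is replaced by
its inverse. Hence $P^\sharp \to P$ induces equivalences $G(J) \to
\kk/J$, pseudonatural in $J$. Compose them with $\ev$, and take the
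lift $G \to (F \circ \iota)^\sharp$ of Subsection~\ref{ps.subs}. By
\eqref{tho.eq} and Lemma~\ref{ev.le}, we obtain pointwise weak
equivalences of $\Gamma$-spaces
\begin{equation}\label{zig.eq}
\hocolim_{z \in \kk^o}NP^\sharp(z,-) \longrightarrow NG^o \simeq NG
\longrightarrow X_F.
\end{equation}
By Lemma~\ref{sp.le}~(i),(ii), they give an isomorphism
\begin{equation}\label{dec.eq}
\Sp(X_F) \cong \hocolim_{\kk^o}Y
\end{equation}
in the stable homotopy category.

\medskip

{\em Step 2: the rank.} Assume from now on that $k$ is $R$-adapted.
Sending a matrix $f$ to the list of columns of $\rk f$ defines maps
$$
NP^\sharp(\sigma,J) \to T(\sigma)^J.
$$
They are strictly natural in $\sigma$ and $J$, because the rank is
additive, multiplicative and constant on isomorphism classes. Applying
$\Sp$, we get a map $\rho:Y \to H(T)$ of functors on $\N^o$.

Fix $\sigma$ and let $I = q(\sigma)$. Splitting a matrix into its rows
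identifies $P(\sigma,-)$ with $(V \circ \iota)^I$. By lifting, we get a
pointwise weak equivalence $NP^\sharp(\sigma,-) \to X_V^I$ compatible
with ranks. By Lemma~\ref{sp.le}~(i),(iii), $Y(\sigma)$ is then
equivalent to the connective spectrum $\K(k)^I$, and on $\pi_0$, the
map $\rho$ is the rank homomorphism $K_0(k)^I \to R^I$. Since $k$ is
$R$-adapted, $\rho:Y(\sigma) \to H(T(\sigma))$ is an $R$-equivalence.

\medskip

{\em Step 3: the map.} The map $\rho$ and the inclusions of summands
give a map of simplicial spectra whose component of degree $m$ is
$$
\bigvee_{z_0 \to \dots \to z_m}Y(z_0) \longrightarrow
H\Big(\bigoplus_{z_0 \to \dots \to z_m}T(z_0)\Big),
$$
with chains taken in $\kk^o$. Stable homotopy groups send wedges to
direct sums, so each component is an $R$-equivalence by Step 2. By
\eqref{ss.eq}, so is the map of diagonals. Together with
\eqref{dec.eq}, this gives an $R$-equivalence
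\begin{equation}\label{nu.eq}
\Sp(X_F) \cong \hocolim_{\kk^o}Y \longrightarrow H(C_\bullet(\kk^o,T)).
\end{equation}
Take $F = F_\C$ and desuspend. By \eqref{kc.eq}, this is the required
map $\nu$.

If $Z$ is the cone of $\nu$ and $\mathbb{S}_R$ is the Moore spectrum
of $R$, then $\pi_\bullet(Z \wedge \mathbb{S}_R) = \pi_\bullet(Z)
\otimes R = 0$. Hence $Z \wedge H(R) \simeq Z \wedge \mathbb{S}_R
\wedge H(\Z)$ vanishes, and $\nu$ is bijective on homology with
coefficients in $R$.

\medskip

{\em Step 4: naturality.} A pseudonatural transformation $a:F \to F'$
induces a functor $\kk(F) \to \kk(F')$ that commutes strictly with the
projections to $\N$. Since $P^\sharp$, $Y$, $T$ and $\rho$ are defined
on $\N$, all the maps in \eqref{zig.eq} and in Step 3 commute strictly
with the maps induced by $a$, except for $NG \to X_F$. For that one,
the structure isomorphisms $a(f_*x) \cong f_*a(x)$ form an isomorphism
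between the pseudonatural transformations $a \circ \ev$ and $\ev \circ
a$. Its lift gives a homotopy $NG \times \Delta^1 \to X_{F'}$ between
the two maps of $\Gamma$-spaces in question. By Lemma~\ref{sp.le}~(i),
they induce the same map in the stable homotopy category. Thus
\eqref{nu.eq} is natural in $F$, and $\nu$ is natural in $\C$. \qed

\begin{remark}
Neither \eqref{dec.eq} nor the equivalence $Y(\sigma) \simeq
\K(k)^{q(\sigma)}$ requires $k$ to be $R$-adapted. So for any
commutative ring $k$, \eqref{ss.eq} gives an integral spectral
sequence
$$
E^2_{a,b} = H_a(\kk(F_\C)^o,\pi_bY) \Rightarrow K_{a+b-1}(\C),
\qquad \pi_bY(\sigma) \cong K_b(k)^{q(\sigma)}.
$$
If $k$ is $R$-adapted, only the row $b=0$ survives tensoring with $R$,
and this row becomes the homology of Kaledin's complex.
\end{remark}

\end{document}
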